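\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Kazhdan quotients of Golod-Shafarevich groups]{A short construction of Kazhdan quotients of Golod-Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F05, 20F69; Secondary 22D55, 43A07}

\begin{abstract}
We give a short proof of Ershov's theorem that a Golod-Shafarevich group always maps onto an infinite group with property $(T)$. The proof is the same for all primes. It rests on a count of cocycles with values in polynomial functions on a finite group, and uses no pro-$p$ groups, weight functions or presentations of subgroups.
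\end{abstract}

\maketitle

\section{Introduction}

\subsection{Golod-Shafarevich groups}
The work of Golod and Shafarevich \cite{GSh}, sharpened by Vinberg \cite{Vi}, shows that a group must be infinite if its relators are few when counted according to their depth. The count is made as follows.

\begin{Definition}
Let $p$ be a prime, $F$ the free group on a finite set $X$, and $I$ the augmentation ideal of $\Fp[F]$. For $1\neq f\in F$ let $D(f)$ be the largest $n$ with $f-1\in I^n$; this is the degree of $f$ in the Zassenhaus $p$-filtration. A group is \emph{Golod-Shafarevich} (with respect to $p$) if it has a presentation $\la X\mid R\ra$ such that for some $t\in(0,1)$
\begin{equation}\label{GS}
1-|X|t+H_R(t)<0,\qquad\text{where } H_R(t)=\sum_{r\in R}t^{D(r)}.
\end{equation}
The set $R\subseteq F\setminus\{1\}$ may be infinite.
\end{Definition}

These groups can be torsion, and they can have property $(T)$ \cite{Er1}. We refer to \cite{Er3} for a survey.

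\subsection{The main theorem and the known approach to it}
The following theorem was conjectured by Lubotzky and proved by Ershov \cite[Theorem~1.1]{Er2}. Our purpose is to give a simpler proof.

\begin{Theorem}\label{main}
Let $\Gamma$ be a Golod-Shafarevich group with respect to any prime $p$. Then some infinite quotient of $\Gamma$ has Kazhdan's property $(T)$.
\end{Theorem}

Since amenability passes to quotients and amenable Kazhdan groups are finite, one obtains

\begin{Corollary}[\cite{Er2}]
No Golod-Shafarevich group is amenable.
\end{Corollary}

The proof in \cite{Er2} takes place in the pro-$p$ completion of $\Gamma$. It follows weighted presentations down a chain of subgroups of index $p$, and uses the Quillen formula for Hilbert series to show that the weighted deficiency becomes large. It then contracts the weights, which requires a delicate treatment of linear relators, and returns to abstract groups by an approximation argument. Finally it imposes the relations of a Kac-Moody-Steinberg group, with a separate argument for $p<67$. The weighted theory was developed further by Ershov and Jaikin-Zapirain \cite{EJ2}, who showed that the quotient can be taken residually finite. We know of no earlier proof of Theorem~\ref{main} that avoids this theory. The refinements in \cite{Er2,EJ2} (weighted generators, uniform non-amenability, residual finiteness) are not considered here.

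\subsection{Outline of the proof}
We never present a subgroup of $\Gamma$. A cocycle on $\Gamma$ with values in functions on a finite quotient $Q=\Gamma/K$ gives a homomorphism defined on $K$, and the cocycle can be specified on the original generators and tested on the original relators. There are three steps.
\begin{itemize}
\item[(1)] For a suitable $Q$, a dimension count gives many homomorphisms $K\to\Fp$ coming from cocycles whose values are polynomial functions of one fixed degree.
\item[(2)] We use these cocycles as exponents of elementary $3\times3$ matrices over a free algebra $A$. The matrices generate a Kazhdan group $\Lambda$. After a small number of homogeneous relations is imposed on $A$, we get a surjection from $K$ to the image of $\Lambda$. This image is infinite by the Golod-Shafarevich theorem for graded algebras.
\item[(3)] We pass from $K$ back to $\Gamma$.
\end{itemize}

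Several ideas are borrowed. From \cite{Er2} come the plan of working up to finite index, the use of an algebra over a larger field to handle small primes, and Step~(3), which is due to Jaikin-Zapirain. Our relations (J2) and our parameter $s$ play the roles of the approximation argument and the weight contraction of that paper. Property $(T)$ for $\Lambda$ is a result of Ershov and Jaikin-Zapirain \cite{EJ1}, obtained by the method of Dymara and Januszkiewicz \cite{DJ}. Polynomial functions on groups are classical (see \cite{Pa}), and their use in wreath products goes back to Kaloujnine. Lemma~\ref{count} combines Shapiro's lemma with a dual form of the count in \cite{Vi,Ro}. The new ingredients are the choice of degree in Proposition~\ref{many} and the estimate in Lemma~\ref{key}, which together replace the theory of weighted presentations.

\subsection{Organization of the paper}
Section~2 fixes notation and lists the results used without proof. Step~(1) is carried out in Section~3, and Steps~(2) and~(3) in Section~4.

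\section{Cocycles and the Golod-Shafarevich theorem}

From now on $\Gamma=\la X\mid R\ra$ and $t\in(0,1)$ satisfy \eqref{GS}. We put
$$d=|X|,\qquad \mu=dt-H_R(t)-1,\qquad\text{so that } 0<\mu<d.$$

\subsection{Results used without proof}
We need the Golod-Shafarevich theorem only in its graded form.

\begin{Theorem}[\cite{GSh}; see {\cite[\S2.1]{Er3}}]\label{graded}
Let $\F$ be a field and $J$ an ideal of $A=\F\la u_1,\dots,u_m\ra$ generated by homogeneous elements of degree at least $2$, of which at most $\rho_j$ have degree $j$. If $1-ms+\sum_{j\ge2}\rho_js^j<0$ for some $s\in(0,1)$, then $A/J$ is infinite-dimensional.
\end{Theorem}

We also use the basic facts that discrete Kazhdan groups are finitely generated, and that property $(T)$ is preserved by quotients, extensions and passage to finite index subgroups \cite[\S1.3, \S1.7]{BHV}.

\subsection{Cocycles}
Let $Q=\Gamma/K$ be a quotient of $\Gamma$ and $L$ a group. Both $F$ and $\Gamma$ act on the group $L^Q$ of all functions $Q\to L$ by $(fa)(z)=a(zf)$. Let $C$ be an invariant subgroup of $L^Q$. A map $c$ from $F$ or $\Gamma$ to $C$ is a \emph{cocycle} if
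$$c(fg)=c(f)\cdot\big(f\,c(g)\big)\quad\text{for all } f,g.$$
Equivalently, $f\mapsto(c(f),f)$ is a homomorphism to $C\rtimes\Gamma$. The following are immediate.
\begin{itemize}
\item[(C1)] Every map $X\to C$ extends uniquely to a cocycle on $F$.
\item[(C2)] A cocycle on $F$ factors through $\Gamma$ if and only if it is trivial on $R$.
\item[(C3)] If $c$ is a cocycle on $\Gamma$, then $\hat c(g)=c(g)(1)$ defines a homomorphism $\hat c\colon K\to L$.
\end{itemize}

\section{Homomorphisms from subgroups of Golod-Shafarevich groups}

In this section $Q=\Gamma/K$ may be finite or infinite, $L=\Fp$, and cocycles are written additively.

\subsection{Polynomial functions}

\begin{Definition}
For $k\ge0$ the space of \emph{polynomial functions of degree at most $k$} on $Q$ is
$$P_k=\{a\in\Fp^Q : I^{k+1}a=0\}.$$
For $k<0$ we put $P_k=0$. We write $v_k=v_k(Q)=\dim P_k$.
\end{Definition}

The spaces $P_k$ are invariant and increase with $k$, and $P_0$ consists of the constants. For $k\geq 0$ we have $a\in P_k$ if and only if $(f-1)a\in P_{k-1}$ for all $f\in F$. A function $a\in P_k$ is determined by the linear functional $\alpha\mapsto(\alpha a)(1)$ on the finite-dimensional space $\Fp[F]/I^{k+1}$, so $v_k<\infty$.

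\begin{Lemma}\label{product}
$P_iP_j\subseteq P_{i+j}$ for all $i,j\in\Z$.
\end{Lemma}
\begin{proof}
This is trivial if $i<0$ or $j<0$. Otherwise use induction on $i+j$ and the identity $(f-1)(ab)=((f-1)a)\cdot(fb)+a\cdot((f-1)b)$.
\end{proof}

\subsection{Counting cocycles}
Let $Z_k$ be the vector space of cocycles $\Gamma\to P_k$, and let $\widehat Z_k=\{\hat c: c\in Z_k\}\subseteq\operatorname{Hom}(K,\Fp)$.

\begin{Lemma}\label{count}
For every $k\ge 0$ we have
$$\dim\widehat Z_k\ \ge\ d\,v_k-\sum_{r\in R}v_{k+1-D(r)}-v_{k+1}.$$
\end{Lemma}
\begin{proof}
By (C1), the cocycles $c\colon F\to P_k$ form a space of dimension $dv_k$. Extend such a $c$ linearly to $\Fp[F]$. Since $c(1)=0$ and $c(f(g-1))=f\,c(g-1)$, we have $c(\alpha\beta)=\alpha\, c(\beta)$ for $\alpha\in\Fp[F]$ and $\beta\in I$. Hence for $r\in R$
$$c(r)=c(r-1)\in I^{D(r)-1}P_k\subseteq P_{k+1-D(r)}.$$
So $c(r)=0$ amounts to at most $v_{k+1-D(r)}$ linear conditions on $c$, and (C2) gives $\dim Z_k\ge dv_k-\sum_r v_{k+1-D(r)}$.

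It remains to show that the kernel of $c\mapsto\hat c$ on $Z_k$ has dimension at most $v_{k+1}$. If $\hat c=0$, then the function $g\mapsto c(g)(1)$ on $\Gamma$ is constant on each coset $Kg$, so it defines a function $a$ on $Q$. Evaluating the identity $c(gf)=c(g)+g\,c(f)$ at $1$ gives $a(zf)=a(z)+c(f)(z)$, where $z$ is the image of $g$ in $Q$. Thus $c(f)=(f-1)a$ for all $f$. As $c$ takes values in $P_k$, we get $a\in P_{k+1}$, and $a$ determines $c$.
\end{proof}

The next proposition is the only result of this section, besides Lemma~\ref{product}, that is needed later.

\begin{Proposition}\label{many}
For every $h_0>0$ there exist a finite quotient $Q=\Gamma/K$, a real number $h\ge h_0$ and an integer $k\ge0$ such that
\begin{itemize}
\item[(a)] $v_j\le ht^{-j}$ for all $j\in\Z$;
\item[(b)] $\dim\widehat Z_k\ge\mu h\,t^{-(k+1)}$.
\end{itemize}
\end{Proposition}
\begin{proof}
For any quotient $Q$ put $h(Q)=\sup_j v_j(Q)t^j\ge1$. If $h(Q)<\infty$, then Lemma~\ref{count} gives, for all $k\geq 0$,
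\begin{equation}\label{max}
t^{k+1}\dim\widehat Z_k\ \ge\ dt\cdot v_kt^k-(H_R(t)+1)\,h(Q).
\end{equation}
First take $Q=\Gamma$, so that $\widehat Z_k=0$. If $h(\Gamma)$ were finite, the supremum over $k$ in \eqref{max} would give $0\ge\mu\, h(\Gamma)$, which is false. Hence $v_n(\Gamma)t^n\ge h_0$ for some $n$.

Let $K$ be the kernel of the action of $\Gamma$ on the finite set of polynomial functions of degree at most $n$ on $\Gamma$. Then $Q=\Gamma/K$ is finite. All these functions descend to $Q$, so $h:=h(Q)\ge h_0$, and (a) holds by the definition of $h$. Since $v_j(Q)\le|Q|$, the supremum $h$ is attained at some $j=k$. For this $k$, inequality \eqref{max} is (b).
\end{proof}

\section{Constructing Kazhdan quotients}

We first prove Theorem~\ref{main} up to finite index.

\begin{Theorem}\label{virtual}
Some normal subgroup of finite index in $\Gamma$ maps onto an infinite Kazhdan group.
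\end{Theorem}

\subsection{Matrix groups with property $(T)$}
We denote by $E_{ij}$ the $3\times3$ matrix units, with indices taken modulo $3$. The following lemma is a special case of \cite[Corollary~7.2]{EJ1}. For completeness we include the standard argument with angles between subspaces (see also \cite{DJ,Ka}).

\begin{Lemma}\label{T}
Let $\F$ be a finite field of order $q\ge5$, let $A$ be a unital $\F$-algebra, and let $V\subseteq A$ be a finite-dimensional subspace. Then the subgroup $\Lambda$ of $GL_3(A)$ generated by the finite groups $H_i=1+VE_{i,i+1}$, $i=1,2,3$, has property $(T)$.
\end{Lemma}
\begin{proof}
In a unitary representation of $\Lambda$, let $\pi_i=|H_i|^{-1}\sum_{g\in H_i}g$ be the projection onto the $H_i$-fixed vectors, and put $e_i=1-\pi_i$ and $\eps=q^{-1/2}<1/2$. We claim that
\begin{equation}\label{pair}
(e_i+e_j)^2\ge(1-\eps)(e_i+e_j)\quad\text{for } i\ne j.
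\end{equation}
By cyclic symmetry we may take $(i,j)=(1,2)$. The group $\la H_1,H_2\ra$ is finite, so it suffices to check \eqref{pair} in its irreducible representations. There the central element $[1+aE_{12},1+bE_{23}]=1+abE_{13}$ acts as a scalar $\chi(ab)$. The set
$$V_0=\{b\in V:\chi(ab)=1\text{ for all }a\in V\}$$
is an $\F$-subspace of $V$. If $V_0=V$, then $e_1$ and $e_2$ commute, the eigenvalues of $e_1+e_2$ lie in $\{0,1,2\}$, and \eqref{pair} holds. Otherwise $|V_0|\le|V|/q$. For $b\notin V_0$, the element $1+bE_{23}$ sends $H_1$-fixed vectors to vectors on which $H_1$ acts by a nontrivial character, so $\pi_1(1+bE_{23})\pi_1=0$. Averaging over $b$ gives $\|\pi_1\pi_2\|^2=\|\pi_1\pi_2\pi_1\|\le1/q$. Therefore $\|\pi_1+\pi_2\|\le1+\|\pi_1\pi_2\|\le1+\eps$. Thus $e_1+e_2\ge1-\eps$, and \eqref{pair} holds again.

Put $\Delta=e_1+e_2+e_3$. Summing \eqref{pair} over the three pairs gives $\Delta^2+\Delta\ge2(1-\eps)\Delta$, that is, $\Delta^2\ge(1-2\eps)\Delta$. If there are no nonzero invariant vectors, then $\ker\Delta=0$, so $\Delta\ge1-2\eps>0$. Hence no unit vector is almost fixed by $H_1\cup H_2\cup H_3$.
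\end{proof}

\subsection{Proof of Theorem~\ref{virtual}}
Take $Q=\Gamma/K$, $h$ and $k$ as in Proposition~\ref{many}, with $h\ge10^4d/\mu^2$. In particular, $\mu h\ge10^4$. Put
$$\ell=k+1,\qquad w=t^{-\ell}>1,\qquad m=\lfloor\mu hw/9\rfloor\ \ge\ \mu hw/10 .$$

\smallskip
\noindent\textbf{Step 1:} \emph{A matrix-valued cocycle on $F$.}
Let $\F$ be the field of order $p^3\geq 8$ and $A=\F\la u_1,\dots,u_m\ra$. Let $M=\bigoplus_{j\ge0}M_j$ be the ring of $3\times3$ matrices over $A$, graded by degree in the $u_i$. Let $Y$ be the set of the $9m$ matrices
$$1+\lambda u_iE_{e,e+1},\qquad 1\le i\le m,\quad e=1,2,3,$$
where $\lambda$ runs over a basis of $\F$ over $\Fp$. The group $\Lambda=\la Y\ra$ has property $(T)$ by Lemma~\ref{T}, applied to the span $V$ of $u_1,\dots,u_m$.

Since $9m\le\mu hw\le\dim\widehat Z_k$, we can choose cocycles $c_y\in Z_k$, $y\in Y$, such that the homomorphisms $\hat c_y\colon K\to\Fp$ are linearly independent. Together they map $K$ onto $\Fp^Y$. So there are elements $f_y\in F$, with images in $K$, such that
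\begin{equation}\label{dual}
c_{y'}(f_y)(1)=\delta_{y,y'}\quad\text{for } y,y'\in Y.
\end{equation}

We identify the ring $M^Q$ of functions $Q\to M$ with $\Fp^Q\otimes_{\Fp}M$. Every $y\in Y$ satisfies $(y-1)^2=0$. Hence for $a\in\Fp^Q$ the function $y^a\colon z\mapsto y^{a(z)}$ is a well-defined element of $\Lambda^Q$, and $y^a=1+a\otimes(y-1)$. Let $C$ be the subgroup of $\Lambda^Q$ generated by all $y^a$ with $y\in Y$ and $a\in P_k$; it is invariant. Fix an order on $Y$, and use (C1) to define a cocycle $\Phi\colon F\to C$ by
$$\Phi(x)=\prod_{y\in Y}y^{c_y(x)}\quad\text{for }x\in X.$$
Let $\Phi_j(f)\in\Fp^Q\otimes M_j$ be the component of degree $j$ of $\Phi(f)$. Then $\Phi_0(f)=1$, so $\Phi_1$ is an additive cocycle. It follows that
\begin{equation}\label{linear}
\Phi_1(f)=\sum_{y\in Y}c_y(f)\otimes(y-1)\quad\text{for all }f\in F,
\end{equation}
because both sides are cocycles and they agree on $X$.

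\begin{Lemma}\label{key}
For every $r\in R$ we have $\Phi_1(r)=0$, and $\Phi_j(r)\in P_{j\ell-D(r)}\otimes M_j$ for all $j\ge2$.
\end{Lemma}
\begin{proof}
The first assertion follows from \eqref{linear}, since $c_y(r)=0$. For the second, consider the descending chain of invariant subspaces
$$S_n=\bigoplus_{j\ge0}P_{j\ell-n}\otimes M_j\ \subseteq\ M^Q,\qquad n\ge0.$$
We have $1\in S_0$ and $(f-1)S_n\subseteq S_{n+1}$ for $f\in F$, and Lemma~\ref{product} gives $S_nS_{n'}\subseteq S_{n+n'}$. The generators of $C$ and their inverses lie in $1+P_{\ell-1}\otimes M_1\subseteq1+S_1$, so $C\subseteq1+S_1$.

Because $\Phi$ is a cocycle, the formula $f*\sigma=\Phi(f)\cdot(f\sigma)$ defines a second linear action of $F$, and hence of $\Fp[F]$, on $M^Q$. For $\sigma\in S_n$ we have
$$(f-1)*\sigma=(\Phi(f)-1)\cdot(f\sigma)+(f-1)\sigma\in S_{n+1}.$$
Therefore $I^n*1\subseteq S_n$ for all $n$. In particular, $\Phi(r)-1=(r-1)*1\in S_{D(r)}$.
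\end{proof}

\noindent\textbf{Step 2:} \emph{Imposing relations on $A$.}
Let $J$ be the ideal of $A$ generated by the following homogeneous elements.
\begin{itemize}
\item[(J1)] For each $r\in R$ and $j\ge2$, write $\Phi_j(r)=\sum_i a_i\otimes b_i$, where $\{a_i\}$ is a basis of $P_{j\ell-D(r)}$ and $b_i\in M_j$. Take the nine entries of each $b_i$.
\item[(J2)] For each $y\in Y$ and $j\ge2$, take the nine entries of $\Phi_j(f_y)(1)$.
\end{itemize}
By Proposition~\ref{many}(a), the number of these elements in degree $j\geq 2$ is at most
$$\rho_j=9\sum_{r\in R}v_{j\ell-D(r)}+81m\ \le\ 9hw^jH_R(t)+9\mu hw\ \le\ 9dh\,w^j.$$
Put $s=2/m$. Then $s<sw\le20/(\mu h)<1/2$, and so
$$1-ms+\sum_{j\ge2}\rho_js^j\ \le\ -1+18dh\Big(\frac{20}{\mu h}\Big)^2=-1+\frac{7200\,d}{\mu^2h}<0.$$
By Theorem~\ref{graded}, the algebra $A/J$ is infinite-dimensional.

\smallskip
\noindent\textbf{Step 3:} \emph{The quotient of $K$.}
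Let $\Omega$ be the image of $\Lambda$ in $GL_3(A/J)$. It has property $(T)$. The $\F$-span of $\Lambda$ is an algebra containing every $u_iE_{e,e+1}$, and hence every $u_{i_1}\cdots u_{i_j}E_{1,1+j}$. Thus the entries of the elements of $\Omega$ span $A/J$, and $\Omega$ is infinite.

Reducing $\Phi$ modulo $J$ gives a cocycle $F\to\Omega^Q$, which is trivial on $R$ by Lemma~\ref{key} and (J1). By (C2) and (C3), it yields a homomorphism $K\to\Omega$. By \eqref{dual} and \eqref{linear} we have $\Phi_1(f_y)(1)=y-1$, so (J2) gives $\Phi(f_y)(1)\equiv y$ modulo $J$. Hence the image of $K$ contains the image of every $y\in Y$, and $K$ maps onto $\Omega$. \qed

\subsection{Proof of Theorem~\ref{main}}
It remains to combine Theorem~\ref{virtual} with the following result of Jaikin-Zapirain \cite[Proposition~4.5]{Er2}. The proof is a shortened form of his.

\begin{Proposition}
Let $K$ be a normal subgroup of finite index in a group $\Gamma$. If $K$ has an infinite Kazhdan quotient, then so does $\Gamma$.
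\end{Proposition}
\begin{proof}
Let $K/N$ be an infinite Kazhdan group. It is finitely generated, and so are its finite index subgroups. By Zorn's lemma we may therefore enlarge $N$ and assume that $K/N$ is infinite and all its nontrivial normal subgroups have finite index. Then every normal subgroup of $K/N$ has property $(T)$.

Let $N_1,\dots,N_n$ be the finitely many $\Gamma$-conjugates of $N$, and put $L_0=K$ and $L_i=N_1\cap\dots\cap N_i$. The group $L_{i-1}/L_i\cong L_{i-1}N_i/N_i$ is normal in $K/N_i\cong K/N$, so it has property $(T)$. The subgroup $L_n$ is normal in $\Gamma$, and $\Gamma/L_n$ is built by successive extensions from the Kazhdan groups $L_{i-1}/L_i$ and the finite group $\Gamma/K$. Hence $\Gamma/L_n$ has property $(T)$. It is infinite because $L_n\subseteq N$.
\end{proof}

\begin{thebibliography}{BHV}

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property $(T)$}, New Math. Monogr. 11, Cambridge Univ. Press, 2008.

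\bibitem[DJ]{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. 150 (2002), 579--627.

\bibitem[Er1]{Er1} M. Ershov, \emph{Golod-Shafarevich groups with property $(T)$ and Kac-Moody groups}, Duke Math. J. 145 (2008), 309--339.

\bibitem[Er2]{Er2} M. Ershov, \emph{Kazhdan quotients of Golod-Shafarevich groups}, with appendices by M. Ershov and A. Jaikin-Zapirain, Proc. Lond. Math. Soc. (3) 102 (2011), 599--636; arXiv:0908.3734.

\bibitem[Er3]{Er3} M. Ershov, \emph{Golod-Shafarevich groups: a survey}, Internat. J. Algebra Comput. 22 (2012); arXiv:1206.0490.

\bibitem[EJ1]{EJ1} M. Ershov and A. Jaikin-Zapirain, \emph{Property $(T)$ for noncommutative universal lattices}, Invent. Math. 179 (2010), 303--347; arXiv:0809.4095.

\bibitem[EJ2]{EJ2} M. Ershov and A. Jaikin-Zapirain, \emph{Groups of positive weighted deficiency and their applications}, J. Reine Angew. Math. 677 (2013), 71--134; arXiv:1007.1489.

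\bibitem[GS]{GSh} E. S. Golod and I. R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261--272.

\bibitem[Ka]{Ka} M. Kassabov, \emph{Subspace arrangements and property $T$}, Groups Geom. Dyn. 5 (2011), 445--477; arXiv:0911.1983.

\bibitem[Pa]{Pa} I. B. S. Passi, \emph{Group rings and their augmentation ideals}, Lecture Notes in Math. 715, Springer, 1979.

\bibitem[Ro]{Ro} P. Roquette, \emph{On class field towers}, in: Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 231--249.

\bibitem[Vi]{Vi} E. B. Vinberg, \emph{On the theorem concerning the infinite-dimensionality of an associative algebra}, Izv. Akad. Nauk SSSR Ser. Mat. 29 (1965), 209--214.

\end{thebibliography}

\end{document}
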